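\documentclass[12pt]{amsart}
\calclayout
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\algg}{\mathfrak{g}}
\newcommand{\repi}{\mathrm{Rep}^G(\cali)}
\newcommand{\carep}{\overline{\mathrm{Rep}}^{\,G}_{\mathrm{cell}}(\cali)}
\newcommand{\bun}{\mathrm{Bun}^G_\Gamma}
\newcommand{\sbun}{\mathrm{SBun}^G_\Gamma}
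\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vect}{Vect}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Equivariant bundles and arbitrary isotropy groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hambleton and Hausmann classified split $\Gamma$-equivariant principal
$G$-bundles by representations of the isotropy groupoid, for compact Lie
groups $\Gamma$ and $G$ and a locally maximal groupoid. We prove the
classification with no local condition on the groupoid, for actions of
$\sigma$-compact locally compact groups which need not be proper, for all
Banach--Lie structure groups, and for non-split bundles. Among locally compact
structure groups, it holds exactly for the Lie groups. We make the
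classification explicit over complexes of dimension at most three and, in a
stable range, for vector bundles over toric manifolds. On a toric manifold of
dimension $2n\leq 10$, every compatible family of unitary isotropy
representations comes from an equivariant vector bundle. This fails on
$\bbc P^n$ for every $n\geq 6$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Gamma$ and $G$ be topological groups; all groups and spaces will be
Hausdorff. A \emph{$\Gamma$-equivariant principal $G$-bundle} over a
$\Gamma$-space $X$ is a locally trivial principal bundle $E\to X$, with a
continuous lift of the action which commutes with $G$.

Following Hambleton and Hausmann \cite{HH}, we say that $X$ is \emph{split over
$A$} when its orbit map $\pi\colon X\to A$ comes with a continuous section. We
identify $A$ with the image of that section. The stabilizers of the points of
$A$ form the \emph{isotropy groupoid}
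$$
\cali=\{(\gamma,a)\in\Gamma\times A\mid \gamma a=a\}.
$$
The restriction $E|A$ is an \emph{$\cali$-bundle}, that is, a principal
$G$-bundle with a continuous action of $\cali$. If its underlying bundle is
trivial, then $E$ is called \emph{split}. In a trivialization, the action is
then a \emph{continuous representation}: a continuous map $\cali\to G$ which is
a homomorphism on each stabilizer. Write $\repi$ for the set of all continuous
representations, modulo conjugation by continuous maps $A\to G$. We obtain a map
$$
\Phi\colon\sbun(X)\longrightarrow\repi
$$
on the set of isomorphism classes of split bundles.

The main theorem of \cite{HH} says that $\Phi$ is bijective when $\Gamma$ and
$G$ are compact Lie groups, $A$ is locally compact and $\cali$ is \emph{locally
maximal}. A variant \cite[Theorem~4.5]{HH} treats proper split
$\Gamma$-CW-complexes. Local maximality is a strong condition. It forces $A$ to
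be locally contractible, and the stabilizer of each point of $A$ to contain
those of all nearby points. There is a smooth $SO(3)$-action on a closed
$3$-manifold for which it fails for every choice of section
\cite[Remark~4.2]{HH}.

We shall only ask that $X$ can be recovered from $\cali$. Call $X$
\emph{reconstructible} if the action map $\Gamma\times A\to X$ is a quotient
map. This is automatic when $\Gamma$ is compact or acts properly, and it holds
for all split $\Gamma$-CW-complexes (Proposition~\ref{recon}).

\begin{thma}
Let $\Gamma$ be a $\sigma$-compact locally compact group and let $G$ be a
Banach--Lie group. Let $X$ be a reconstructible split $\Gamma$-space over a
locally paracompact space $A$, with isotropy groupoid $\cali$. Then restriction
to $A$ is an equivalence from the category of $\Gamma$-equivariant principal
$G$-bundles over $X$ to the category of $\cali$-bundles. In particular,
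$\Phi\colon\sbun(X)\to\repi$ is a bijection.
\end{thma}

The proof is given in \ref{S-class}, where we also allow non-split spaces, with
a closed fundamental set in place of the section. In \ref{S-sharp} we show that
a locally compact group $G$ satisfies the conclusion of Theorem~A only if it is
a Lie group, and that reconstructibility cannot be dropped.

Most other work on equivariant bundles goes through classifying spaces
\cite{La,LMS,LU,Re}. The closest to Theorem~A is that of L\"uck and Uribe, who
construct universal bundles over proper $\Gamma$-CW-complexes for a large class
of locally compact groups. They describe bundles by representations over the
spaces $\Gamma/H\times A$, when $\Gamma\to\Gamma/H$ has local sections
\cite[\S5]{LU}; this is the case of a constant groupoid. The difficulty in
Theorem~A is local triviality of the bundle defined by a representation. In our
setting there may be no slices, the stabilizers need not be compact, and nearby
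representations need not be conjugate. We use instead a descent theorem for
principal bundles (Theorem~\ref{descent}).

The second part of the paper concerns computations, for compact Lie groups and
\emph{cellular} groupoids (see \ref{S-cell}). A bundle then has a \emph{type}
$\alpha\in\carep$, which records the conjugacy class $\alpha_e$ of the isotropy
representation over each cell $e$ of $A$. By \cite[Theorem~B]{HH}, there is
exactly one bundle of each type if $A$ is a graph with toral edge stabilizers
and $G$ is connected. To go beyond graphs, let $Z_e\subset G$ be the centralizer
of $\alpha_e$, and let $\calp_\alpha$ be the coefficient system
$e\mapsto\pi_1(Z_e)$.

\begin{thmb}
Let $\Gamma$ and $G$ be compact Lie groups, with $G$ connected. Let $X$ be a
split $\Gamma$-space with cellular isotropy groupoid, over a regular CW-complex
$A$ of dimension at most $3$. Assume that $G=U(r)$, or that all cells of
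positive dimension have toral stabilizers. Then a bundle of type $\alpha$ exists
if and only if a class $o(\alpha)\in H^3(A;\calp_\alpha)$ vanishes. In that
case, the isomorphism classes of such bundles form a torsor under the cokernel
of a homomorphism
$$
\partial_\alpha\colon\prod_{v\in A^{(0)}}\pi_0(Z_v)\longrightarrow
H^2(A;\calp_\alpha).
$$
\end{thmb}

This follows from Theorem~A by obstruction theory of a familiar kind (compare
\cite{Br,LO}). It classifies the bundles over toric manifolds of dimensions $4$
and $6$, for every compact connected $G$ (Corollary~\ref{lowtoric}). Dimension
$4$ with $G$ simply connected was noted in \cite[\S5.5]{HH}.

Finally, we take $G=U(r)$ and a toric manifold $X$ of any dimension $2n$, in the
sense of \cite{DJ}, with the action of its compact torus. The weights of a type
$\alpha$ assemble into a finite complex $L_\alpha$, and their multiplicities
give a class $[L_\alpha]\in\widetilde H_{n-1}(L_\alpha;\bbz)$. For a toric
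variety, the cone on $L_\alpha$ is Payne's branched cover of the fan \cite{Pay}.
Let $ku$ denote connective complex $K$-theory.

\begin{thmc}
Let $X$ be a toric manifold of dimension $2n\geq 4$, over the polytope $A$.
\begin{enumerate}
\item An equivariant complex vector bundle of type $\alpha$ determines a lift of
$[L_\alpha]$ to $\widetilde{ku}_{n-1}(L_\alpha)$. This gives a bijection between
isomorphism classes and lifts if, for every face $F$ of $A$, all weights of
$\alpha_F$ have multiplicity at least $\frac12\dim F$.
\item If $n\leq 5$, then every type is realized by an equivariant complex vector
bundle.
\item For each $n\geq 6$, there is a type on $\bbc P^n$ which is not realized.
\end{enumerate}
\end{thmc}

The corresponding questions for algebraic toric bundles are governed by
Klyachko's filtrations; see \cite{Kl,Pay,OS}, and \cite{CG} for continuous
$(\bbc^*)^n$-equivariant bundles. For proper actions of discrete groups,
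non-realizable families of representations were found by Degrijse and Leary
\cite{DL}.

\tableofcontents

\section{Preliminaries}

A space is \emph{locally paracompact} if each point has a closed paracompact
neighbourhood. Locally compact spaces, metric spaces and CW-complexes are
examples. A map is \emph{proper} if it is closed and has compact fibres.
Quotient maps are surjective, and sections are continuous. We use the following
facts; see \cite{En} for the first two and \cite[Theorem~3.2$''$]{Mi} for the
third.
\begin{enumerate}
\item[(T1)] Paracompactness is preserved by passage to closed subspaces, by
products with compact spaces, and by proper surjections.
\item[(T2)] A quotient map remains one after restriction over an open or a
closed subset of its target, and after multiplication by the identity of a
locally compact space.
\item[(T3)] Let $K$ be a non-empty closed convex subset of a Banach space. A
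continuous map to $K$ from a closed subset of a paracompact space extends
continuously to the whole space, with values in $K$.
\end{enumerate}

Let $G$ be a Banach--Lie group, and fix a norm defining the topology of its Lie
algebra $\algg$. The exponential $u\mapsto e^u$ maps some open ball about $0$
homeomorphically onto an open set $\Omega\subset G$. We denote its inverse by
$\log$. Note that $\Omega$ is homeomorphic to $\algg$.

\begin{Lemma}\label{estimates}
There is $\varepsilon_0>0$ such that, for all $u,v,w\in\algg$ of norm at most
$4\varepsilon_0$, one has $e^ue^ve^w\in\Omega$, $\log e^u=u$, and
\begin{align}
\|\log(e^ue^ve^w)-u-v-w\|&\leq\tfrac18\max(\|u\|,\|v\|,\|w\|),\label{est1}\\
\|\log(e^ue^v)-u\|&\leq 2\|v\|.\label{est2}
\end{align}
\end{Lemma}

\begin{proof}
The map $(u,v,w)\mapsto\log(e^ue^ve^w)$ is of class $C^1$ near the origin, where
its derivative is the sum. This gives \eqref{est1}. Near the origin, its partial
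derivative in $v$ has norm at most $2$, so the mean value inequality gives
\eqref{est2}.
\end{proof}

The next lemma is a standard neighbourhood extension property.

\begin{Lemma}\label{extend}
Let $G$ be a Banach--Lie group and let $Q\to Z$ be a principal $G$-bundle over a
paracompact space. Any section $s$ over a closed set $C\subset Z$ extends to a
closed neighbourhood of $C$.
\end{Lemma}

\begin{proof}
Near each point of $Z$ there is a local section $\sigma$ with
$s(z)\in\sigma(z)\Omega$ wherever both are defined. Choose a locally finite
closed cover $(D_i)$ of $Z$, with such a section $\sigma_i$ over each $D_i$, and
well-order the indices. We extend $s$ successively over closed sets
$N_i\subset D_i$.

Suppose that this has been done for $j<i$. By local finiteness,
$C_i=C\cup\bigcup_{j<i}N_j$ is closed and $s$ is continuous on it. The set
$$
B_i=\{z\in C_i\cap D_i\mid s(z)\notin\sigma_i(z)\Omega\}
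$$
is closed and disjoint from $C$. By normality, $C\cap D_i$ has a closed
neighbourhood $N_i$ in $D_i$ which misses $B_i$. Over $C_i\cap N_i$ we have
$s=\sigma_ig$ for a continuous map $g$ into $\Omega\approx\algg$. By (T3), $g$
extends over $N_i$, and hence so does $s$.

In the end $s$ is defined and continuous on the closed set $\bigcup N_i$. The
complement of this set lies in $\bigcup\overline{D_i\setminus N_i}$, which is
closed and disjoint from $C$.
\end{proof}

\section{Reconstructible $\Gamma$-spaces}

Let $X$ be a $\Gamma$-space, let $A\subset X$ be closed, and let
$q\colon\Gamma\times A\to X$ be the action map. We call $A$ a \emph{fundamental
set} if $q$ is a quotient map. If $X$ is split over $A$, then $A$ is a retract of
$X$ and so is closed. Thus $X$ is reconstructible exactly when $A$ is a
fundamental set, or again when $X$ is the model $Y_\cali$ of \cite[\S2]{HH}.

\begin{Lemma}\label{proper}
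For every compact set $C\subset\Gamma$, the map $q\colon C\times A\to X$ is
proper.
\end{Lemma}

\begin{proof}
It is the composite of the closed embedding $C\times A\to C\times X$, the
homeomorphism $(\gamma,x)\mapsto(\gamma,\gamma x)$ of $C\times X$, and the
projection to $X$.
\end{proof}

An action is \emph{Cartan} if each point has an open neighbourhood $V$ for which
$\{\gamma\mid\gamma V\cap V\neq\emptyset\}$ has compact closure. Actions of
compact groups are Cartan, as are proper actions of locally compact groups
\cite{Pal}.

\begin{Proposition}\label{recon}
A split $\Gamma$-space is reconstructible if the action is Cartan, or if it is a
split $\Gamma$-CW-complex.
\end{Proposition}

\begin{proof}
The second case is \cite[Proposition~4.3]{HH}. In the first, let $V$ be a
neighbourhood of $a\in A$ as above, and let $C$ be the corresponding compact set.
If both $x$ and $\pi(x)$ lie in $V$, then $x\in q(C\times A)$. So $a$ is interior
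to $q(C\times A)$. After translation, we see that the interiors of the sets
$q(C\times A)$, with $C$ compact, cover $X$. If $q^{-1}(S)$ is closed, then every
$S\cap q(C\times A)$ is closed by Lemma~\ref{proper}, and therefore $S$ is closed.
\end{proof}

\section{Descent of principal bundles}

\subsection{Definitions}
Let $q\colon Y\to X$ be a quotient map. Put $Y_x=q^{-1}(x)$ and $R=Y\times_XY$.
A \emph{descent datum} on a principal $G$-bundle $p\colon Q\to Y$ is a family of
$G$-maps $\tau_{y,y'}\colon Q_{y'}\to Q_y$, for $(y,y')\in R$, such that
$\tau_{y,y'}\tau_{y',y''}=\tau_{y,y''}$ and such that
$(y,z)\mapsto\tau_{y,p(z)}(z)$ is continuous on $Y\times_XQ$. A section $s$ over
a subset of $Y$ is \emph{parallel} if $\tau_{y,y'}s(y')=s(y)$ whenever this makes
sense.

The pull-back $q^*E$ of a principal bundle over $X$ carries an evident descent
datum. We call $(Q,\tau)$ \emph{effective} if it is isomorphic to one of these.

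\begin{Lemma}\label{formal}
\begin{enumerate}
\item An isomorphism $q^*E\to q^*E'$ which respects the descent data comes from a
unique isomorphism $E\to E'$.
\item A descent datum is effective if and only if $X$ has an open cover $(V_i)$
with a parallel section over each $q^{-1}(V_i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $V$ open, (T2) shows that the parallel sections of $q^*E$ over $q^{-1}(V)$
are the pull-backs of the sections of $E$ over $V$. An isomorphism as in (i)
induces a $G$-bijection $E\to E'$ over $X$. By the previous sentence, this
bijection takes local sections to local sections, so it is an isomorphism.

The condition in (ii) is clearly necessary. If it holds, the transition functions
between the parallel sections are constant on the fibres of $q$. By (T2), they
descend to a continuous cocycle on the cover $(V_i)$, which defines the required
bundle $E$.
\end{proof}

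\subsection{Proper maps}
When $X$ is compact and $G$ is finite-dimensional, the next result can be deduced
from the slice theorem of Palais \cite{Pal}. Our proof is by successive
approximation. It is a non-linear form of the argument used for real cochains on
compact spaces in \cite[Lecture~III]{Sch}; compare also the correction of almost
homomorphisms in \cite{GKR}.

\begin{Proposition}\label{properdescent}
Let $q\colon Y\to X$ be a proper surjection with $Y$ paracompact, and let $G$ be
a Banach--Lie group. Then every descent datum on a principal $G$-bundle over $Y$
is effective.
\end{Proposition}

\begin{proof}
The space $X$ is paracompact by (T1). We first note the following.
\begin{itemize}
\item[$(*)$] An open subset of $R$ which contains $Y_x\times Y_x$ also contains
$Y_{x'}\times Y_{x'}$ for all $x'$ near $x$.
\end{itemize}
Indeed, as $Y_x$ is compact, such a subset contains $R\cap(U\times U)$ for some
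open $U\supset Y_x$. As $q$ is closed, $U$ contains all nearby fibres.

The \emph{defect} of a section $s$ is the continuous $G$-valued function $c$
defined by $\tau_{y,y'}s(y')=s(y)c(y,y')$. It satisfies
$c(y,y')c(y',y'')=c(y,y'')$. For a $G$-valued function $g$, the defect of $sg$ is
$g(y)^{-1}c(y,y')g(y')$. We say that the defect is \emph{at most $\varepsilon$}
if it takes values in $\Omega$ and $\|\log c\|\leq\varepsilon$ everywhere.

Fix $x_0\in X$. Transporting one point of $Q$ by $\tau$ gives a parallel section
over $Y_{x_0}$. By Lemma~\ref{extend}, it extends to a section $s$ over a
neighbourhood of $Y_{x_0}$. By $(*)$, there is a closed neighbourhood $N$ of
$x_0$ such that $s$ is defined over $q^{-1}(N)$ and has defect at most
$\varepsilon_0$ there. By Lemma~\ref{formal}, it is enough to find a parallel
section over $q^{-1}(N)$. We may therefore replace $X$ by $N$ and $Y$ by
$q^{-1}(N)$.

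\smallskip
\emph{Claim. If a section $s$ over $Y$ has defect at most $\varepsilon$, where
$0<\varepsilon\leq\varepsilon_0$, then there is a continuous $h\colon Y\to\algg$,
with $\|h\|\leq\varepsilon$, such that $se^h$ has defect at most
$\varepsilon/2$.}

\smallskip
For each $x\in X$, choose $y_x\in Y_x$. By (T3), the function
$y\mapsto\log c(y,y_x)$ on $Y_x$ extends to a continuous $h_x\colon Y\to\algg$
with $\|h_x\|\leq\varepsilon$. For $y,y'\in Y_x$ we have
$c(y,y')=e^{h_x(y)}e^{-h_x(y')}$. By \eqref{est1}, the inequality
\begin{equation}\label{approx}
\|\log c(y,y')-h_x(y)+h_x(y')\|<\varepsilon/4
\end{equation}
holds on $Y_x\times Y_x$. By $(*)$, it holds on the part of $R$ above an open
neighbourhood $V_x$ of $x$. Choose a locally finite partition of unity $(\rho_x)$
on $X$ subordinate to $(V_x)$, and put
$$
h=\sum_x(\rho_x\circ q)\,h_x .
$$
Then $\|h\|\leq\varepsilon$. If $(y,y')\in R$, the coefficients $\rho_x\circ q$
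take the same values at $y$ and $y'$. By convexity, \eqref{approx} therefore
holds on all of $R$ with $h$ in place of $h_x$. A second use of \eqref{est1}
gives
$$
\|\log(e^{-h(y)}c(y,y')e^{h(y')})\|\leq\varepsilon/4+\varepsilon/8<\varepsilon/2,
$$
which proves the claim.

By iteration, we obtain functions $h_0,h_1,\dots$ with
$\|h_k\|\leq2^{-k}\varepsilon_0$, such that $s_k=se^{h_0}\cdots e^{h_{k-1}}$ has
defect at most $2^{-k}\varepsilon_0$. Put $u_0=0$ and
$u_{k+1}=\log(e^{u_k}e^{h_k})$. By induction, using \eqref{est2}, these functions
are defined and satisfy
$$
\|u_{k+1}-u_k\|\leq2^{1-k}\varepsilon_0,\qquad \|u_{k+1}\|\leq4\varepsilon_0 .
$$
So $u_k$ converges uniformly to a continuous function $u$. Since $s_k=se^{u_k}$,
the defect of $se^u$ is the limit of the defects of the $s_k$, which is $1$. Thus
$se^u$ is parallel.
\end{proof}

\subsection{The descent theorem}

\begin{Theorem}[Descent]\label{descent}
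Let $q\colon Y\to X$ be a quotient map. Suppose that $Y$ is the union of closed
paracompact subspaces $Y_1,Y_2,\dots$, with $Y_k\subset\Int Y_{k+1}$, such that
each restriction $Y_k\to X$ is proper. Let $G$ be a Banach--Lie group. Then every
descent datum on a principal $G$-bundle $Q\to Y$ is effective.
\end{Theorem}

\begin{proof}
The subspace $X_k=q(Y_k)$ is closed and paracompact, and $q_k\colon Y_k\to X_k$
is a proper surjection. By Proposition~\ref{properdescent}, we may identify
$Q|Y_k$ with $q_k^*E_k$ for a principal bundle $E_k$ over $X_k$. By
Lemma~\ref{formal}(i), these identifications induce isomorphisms
$E_{k+1}|X_k\cong E_k$.

Let $x\in X$, say $x\in X_l$. Put $N_l=\{x\}$ and choose a section $\sigma_l$ of
$E_l$ over $N_l$. For $k\geq l$, use Lemma~\ref{extend} to extend $\sigma_k$ to a
section $\sigma_{k+1}$ of $E_{k+1}$ over a closed neighbourhood $N_{k+1}$ of
$N_k$ in $X_{k+1}$. Let $V_k$ be the interior of $N_k$ in $X_k$. Then
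$V_k\subset N_k\subset V_{k+1}$, and $V=\bigcup V_k$ contains $x$.

The sets $O_k=q^{-1}(V_k)\cap\Int Y_k$ are open in $Y$. They increase with $k$,
and their union is $q^{-1}(V)$. As $q$ is a quotient map, $V$ is open. The
pull-backs of the $\sigma_k$ are parallel sections of $Q$ over the $O_k$, each
extending the preceding one. Together they form a parallel section over
$q^{-1}(V)$. Lemma~\ref{formal}(ii) completes the proof.
\end{proof}

\section{Equivariant principal bundles}

\subsection{Definitions}
For a fundamental set $A$ in a $\Gamma$-space $X$, put
$$
\cali=\{(\gamma,a)\in\Gamma\times A\mid\gamma a\in A\}.
$$
When $X$ is split over $A$, this is the isotropy groupoid. An
\emph{$\cali$-bundle} is a principal $G$-bundle $P\to A$ together with $G$-maps
$P_a\to P_{\gamma a}$, written $z\mapsto\gamma z$, for $(\gamma,a)\in\cali$. We
require that $\gamma z$ be jointly continuous in $(\gamma,z)$, that $1z=z$, and
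that $\gamma'(\gamma z)=(\gamma'\gamma)z$. Morphisms of bundles are always
equivariant isomorphisms over the identity of the base.

\subsection{The classification theorem}\label{S-class}

\begin{Theorem}[Classification]\label{class}
Let $\Gamma$ be a $\sigma$-compact locally compact group, let $G$ be a
Banach--Lie group, and let $A$ be a fundamental set in a $\Gamma$-space $X$.
Suppose either that $A$ is paracompact, or that $A$ is locally paracompact and
$X$ is split over $A$. Then $E\mapsto E|A$ is an equivalence from
$\Gamma$-equivariant principal $G$-bundles over $X$ to $\cali$-bundles.
\end{Theorem}

\begin{proof}
Let $Y=\Gamma\times A$ and let $q\colon Y\to X$ be the action map. For an
$\cali$-bundle $P$, the bundle $Q=\Gamma\times P$ over $Y$ has the descent datum
$$
\tau_{(\gamma,a),(\gamma',a')}(\gamma',z)=(\gamma,(\gamma^{-1}\gamma')z),
\qquad \gamma a=\gamma'a',\quad z\in P_{a'}.
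$$
If $P=E|A$, then the map $(\gamma,z)\mapsto\gamma z$ identifies $(Q,\tau)$ with
$q^*E$.

We first prove that restriction is fully faithful. If $f\colon E|A\to E'|A$ is an
isomorphism of $\cali$-bundles, then $\mathrm{id}\times f$ respects the descent
data. By Lemma~\ref{formal}(i), the formula $\gamma z\mapsto\gamma f(z)$ defines
an isomorphism $E\to E'$. It is the unique $\Gamma$-equivariant extension of $f$.

Now let $P$ be any $\cali$-bundle. We claim that $(Q,\tau)$ is effective. Write
$\Gamma$ as a union of compact sets $C_k\subset\Int C_{k+1}$. If $A$ is
paracompact, then Theorem~\ref{descent} applies with $Y_k=C_k\times A$, by (T1)
and Lemma~\ref{proper}. In the other case, let $B\subset A$ be closed and
paracompact. By (T2), $B$ is a fundamental set in $\pi^{-1}(B)$, so the datum is
effective over $\pi^{-1}(B)$. The open sets $\pi^{-1}(\Int B)$ cover $X$, and the
claim follows from Lemma~\ref{formal}(ii).

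Thus $Q\cong q^*E$ for a principal bundle $E\to X$. Let $\bar q\colon Q\to E$ be
the projection. Left translation by $\Gamma$ on $Q=\Gamma\times P$ preserves
$\tau$. It therefore induces an action on the set $E$, which commutes with $G$
and covers the action on $X$. To check continuity, let $\sigma$ be a section of
$E$ over an open set $V$. The composite of the map
$$
\Gamma\times V\longrightarrow E,\qquad(\delta,x)\mapsto\delta\sigma(x),
$$
with $\mathrm{id}\times q$ is the continuous map
$(\delta,y)\mapsto\bar q(\delta\cdot(q^*\sigma)(y))$. By (T2), the displayed map
is continuous, and so the action on $E|V\cong V\times G$ is a continuous map
$\Gamma\times E|V\to E$. Hence $E$ is an equivariant bundle. Finally,
$z\mapsto\bar q(1,z)$ is an isomorphism $P\to E|A$. It respects $\cali$, because
$\bar q(\gamma,z)=\bar q(1,\gamma z)$ whenever $\gamma z$ is defined.
\end{proof}

\begin{proof}[Proof of Theorem A]
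Only the last assertion remains. The actions of the isotropy groupoid on
$A\times G$ are given by $\gamma(a,g)=(a,\beta(\gamma,a)g)$, where $\beta$ is a
continuous representation. Two of them are isomorphic exactly when the
representations are conjugate by a continuous map $A\to G$.
\end{proof}

\begin{Remark}
In \cite[\S3.2]{HH}, the set $\repi$ is formed from locally maximal
representations only. Under the hypotheses of \cite[Theorem~A]{HH}, this makes no
difference: every continuous representation comes from a bundle by our Theorem~A,
and so is locally maximal by \cite[Lemma~3.1]{HH}.
\end{Remark}

\subsection{The role of the hypotheses}\label{S-sharp}
Some extension property of $A$ and $G$ is unavoidable.

\begin{Proposition}\label{necessary}
Let $G$ be a topological group and let $A$ be a space. Suppose that $\Phi$ is
surjective for every reconstructible split $\bbz$-space over $A$. Let
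$g\colon C\to G$ be continuous, where $C\subset A$ is closed. Then each $a\in C$
has a neighbourhood $U$ in $A$ such that $g|U\cap C$ extends continuously to $U$.
\end{Proposition}

\begin{proof}
Let $X$ be the quotient of $\bbz\times A$ in which $\bbz\times\{u\}$ is collapsed
for each $u\in C$. It is Hausdorff, since $C$ is closed. It is a reconstructible
split $\bbz$-space, with $\cali=(\{0\}\times A)\cup(\bbz\times C)$. Define a
continuous representation by $\beta(0,u)=1$ for $u\in A$ and $\beta(k,u)=g(u)^k$
for $u\in C$. Let $t$ denote the action of the generator of $\bbz$. By
hypothesis, there are an equivariant bundle $E$ and a section $s$ of $E|A$ such
that $ts(u)=s(u)g(u)$ for $u\in C$.

Let $\sigma$ be a local section of $E$ near $a$. Since $ta=a$, we can write
$s(u)=\sigma(u)f_0(u)$ and $ts(u)=\sigma(tu)f_1(u)$ for $u\in A$ near $a$, with
$f_0$ and $f_1$ continuous. Then $f_0^{-1}f_1$ agrees with $g$ at the points of
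$C$.
\end{proof}

\begin{Corollary}
A locally compact group $G$ satisfies the conclusion of Theorem~A, for all
$\Gamma$ and $X$ as in that theorem, if and only if it is a Lie group.
\end{Corollary}

\begin{proof}
Suppose that the conclusion holds. Embed a compact neighbourhood $C$ of $1\in G$
in a cube $A=[0,1]^J$. Apply Proposition~\ref{necessary} to the inclusion
$C\to G$ at the point $1$, and let $f$ be the extension. Given a neighbourhood
$O$ of $1$ in $G$, choose a convex neighbourhood $U$ of that point in the cube
with $f(U)\subset O$. The linear contraction of $U$, followed by $f$, contracts
$U\cap C$ within $O$. So $G$ is locally contractible. A locally contractible
locally compact group is a Lie group: its identity component is open, and
\cite[Theorem~B]{HK} applies to it. The converse is part of Theorem~A.
\end{proof}

\begin{Example}
Reconstructibility is needed even when $X$ is compact. Let $\Gamma=\bbr$ act on
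the closed unit disk by $t\cdot z=e^{2\pi it|z|}z$. The disk is split over
$A=[0,1]$, and $\cali=\{(t,u)\mid tu\in\bbz\}$. The formula
$\beta(t,u)=(-1)^{tu}$ defines a non-trivial continuous representation in
$G=\{\pm1\}$. But every double cover of the disk is trivial, and the connected
group $\bbr$ must preserve its sheets. So $\beta$ does not come from a bundle.
\end{Example}

\section{Cellular groupoids - Computations in low dimensions}

\subsection{Types of bundles}\label{S-cell}
In this section, $\Gamma$ and $G$ are compact Lie groups with $G$ connected, and
$X$ is split over a regular CW-complex $A$ with oriented cells. We assume that
$\cali$ is \emph{cellular} \cite[\S4.1]{HH}. This means that the stabilizer is a
constant group $\cali(e)$ on each open cell $e$, and that
$\cali(e)\subset\cali(f)$ when $f$ is a face of $e$. By Theorem~A, we may work
with $\cali$-bundles. An action of $\cali$ on $P\to A$ amounts to compatible
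continuous actions of the groups $\cali(e)$ over the closed cells $\bar e$.

A \emph{type} is a family $\alpha=(\alpha_e)$ of conjugacy classes of continuous
homomorphisms $\cali(e)\to G$, compatible with restriction. As in \cite{HH}, the
set of types is denoted by $\carep$. A continuous family of homomorphisms between
compact Lie groups, over a connected space, stays in one conjugacy class
\cite[Lemma~1.1]{HH}. So every $\cali$-bundle has a type.

Fix $\alpha$, choose representatives $\tilde\alpha_e$, and let $Z_e$ be the
centralizer of the image of $\tilde\alpha_e$. We assume that
\begin{equation}\label{conn}
Z_e\ \text{is connected whenever}\ \dim e>0 .
\end{equation}
This holds under either hypothesis of Theorem~B. Indeed, centralizers of tori in
$G$ are connected, and centralizers in $U(r)$ are products of unitary groups.

If $f$ is a proper face of $e$, choose $g\in G$ with
$\tilde\alpha_e=g^{-1}\tilde\alpha_fg$ on $\cali(e)$. Then $z\mapsto g^{-1}zg$ is
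a homomorphism $j_{fe}\colon Z_f\to Z_e$. It is unique up to conjugation in
$Z_e$, hence up to homotopy. The groups $\pi_1(Z_e)$ thus form a coefficient
system $\calp_\alpha$. Its cohomology is that of the complex
$$
C^k=\prod_{\dim e=k}\pi_1(Z_e),\qquad
(\delta b)(e)=\sum_f[e:f]\,(j_{fe})_*b(f),
$$
where $[e:f]$ is the incidence number.

Let $P$ be an $\cali$-bundle of type $\alpha$ over a subcomplex $B$. Over
$\bar e\cap B$, put
$$
P_e=\{z\in P\mid \gamma z=z\,\tilde\alpha_e(\gamma)\ \text{for all}\
\gamma\in\cali(e)\}.
$$
The conjugacy class of $\tilde\alpha_e$ is homeomorphic to $G/Z_e$, and
$G\to G/Z_e$ has local sections. So $P_e$ is a principal $Z_e$-bundle. Over a
face $\bar f\subset B$ of $e$, it is obtained from $P_f$ by extending the
structure group along $j_{fe}$.

\begin{Lemma}\label{cells}
Let $P$ be an $\cali$-bundle of type $\alpha$ over $A^{(k-1)}$, and let $e$ be a
$k$-cell, $k\geq1$. Consider the extensions of $P$ over $e$ of type $\alpha$, up
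to isomorphisms which are the identity on $P$.
\begin{enumerate}
\item Extensions exist if $k\leq2$. If $k\geq3$, they exist if and only if the
class $o_e(P)\in\pi_{k-2}(Z_e)$ of the bundle $P_e|\partial e$ is zero.
\item Extensions correspond to homotopy classes of sections of $P_e|\partial e$.
If there are any, they form a torsor under $\pi_{k-1}(Z_e)$.
\item Let $k\geq3$. With a suitable sign convention, changing $P$ over a
$(k-1)$-face $f$ of $e$ by $x\in\pi_{k-2}(Z_f)$ adds $[e:f](j_{fe})_*x$ to
$o_e(P)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
One recovers $P$, with its $\cali(e)$-action, as $P_e\times_{Z_e}G$, where
$\gamma[z,g]=[z,\tilde\alpha_e(\gamma)g]$. So extending $P$ over $e$ is the same
as extending $P_e$ from the sphere $\partial e$ to the disk $\bar e$. Since $Z_e$
is connected, (i) and (ii) are the usual clutching description. The change in
(iii) reglues $P_e|\partial e$ along the boundary of the disk $\bar f$, by a map
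in the class $(j_{fe})_*x$. This adds that class to $o_e(P)$, with the sign which
compares the orientations of $f$ and $\partial e$.
\end{proof}

\subsection{Case where $\dim A\leq3$}

\begin{proof}[Proof of Theorem B]
We use only \eqref{conn}. Over $A^{(0)}$ there is one bundle of type $\alpha$, up
to isomorphism. By Lemma~\ref{cells}, it has a unique extension $P^1$ to
$A^{(1)}$, and the extensions of $P^1$ to $A^{(2)}$ form a torsor $T$ under
$C^2$. Each $t\in T$ has an obstruction cochain $o(t)\in C^3$, and
$$
o(t+d)=o(t)+\delta d\qquad(d\in C^2).
$$
As $C^4=0$, we may define $o(\alpha)=[o(t)]\in H^3(A;\calp_\alpha)$. This class
vanishes if and only if some $t$ extends to $A$. In that case
$T_0=\{t\mid o(t)=0\}$ is a torsor under the group of $2$-cocycles. Since $\pi_2$
of a Lie group is zero, each $t\in T_0$ has a unique extension to $A$. The set of
isomorphism classes of bundles of type $\alpha$ is therefore $T_0/\Aut(P^1)$.

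Let $u\in\Aut(P^1)$, let $f$ be a $2$-cell, and let $\sigma$ be a section of
$P^1_f$ over $\partial f$. Write $u\sigma=\sigma\ell$, with
$\ell\colon\partial f\to Z_f$. Replacing $\sigma$ by $\sigma h$ replaces $\ell$
by $h^{-1}\ell h$, which has the same class in $\pi_1(Z_f)$. So
$\omega(u)(f)=[\ell]$ defines a homomorphism $\omega\colon\Aut(P^1)\to C^2$, and
$u$ acts on $T$ as translation by $\omega(u)$. Isomorphic bundles over $A^{(2)}$
have the same obstruction cochain, so $\omega(u)$ is a cocycle.

After trivializing the bundles $P^1_v$ and $P^1_e$, an automorphism $u$ consists
of an element $u_v\in Z_v$ for each vertex and a path in $Z_e$ for each edge,
whose ends are prescribed by the $u_v$. By \eqref{conn}, the resulting
homomorphism $\Aut(P^1)\to\prod_v\pi_0(Z_v)$ is onto. An element of its kernel is
homotopic, through automorphisms, to one with all $u_v=1$, and the homotopy does
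not change $\omega$. An automorphism with all $u_v=1$ is an arbitrary family of
loops in the groups $Z_e$. If $b\in C^1$ is the family of their classes, then
$\omega(u)=\delta b$.

Hence $\omega$ maps the kernel onto the group of coboundaries, and induces a
homomorphism $\partial_\alpha\colon\prod_v\pi_0(Z_v)\to H^2(A;\calp_\alpha)$. The
set $T_0/\Aut(P^1)$ is a torsor under its cokernel.
\end{proof}

A toric manifold of dimension $2n$ in the sense of \cite{DJ} is a split
$\bbt$-space over a simple $n$-polytope $A$, where $\bbt$ is an $n$-torus
\cite[\S4.2]{HH}. Its isotropy groupoid is cellular. The stabilizer $\bbt_F$ of a
face $F$ is a torus of dimension $n-\dim F$.

\begin{Corollary}\label{lowtoric}
Let $X$ be a toric manifold of dimension $2n$, and let $G$ be a compact connected
Lie group. If $n=2$, there is exactly one equivariant principal $G$-bundle of
each type, up to isomorphism. If $n=3$, every type $\alpha$ is realized, and its
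realizations form a torsor under $H^2(A;\calp_\alpha)$.
\end{Corollary}

\begin{proof}
Each $Z_F$ is connected and contains a maximal torus of $G=Z_A$. So
$\partial_\alpha=0$, and each map $\pi_1(Z_F)\to\pi_1(Z_A)$ is onto. The latter
gives $H^n(A;\calp_\alpha)=0$. Now apply Theorem~B.
\end{proof}

\section{Comparison with connective $K$-homology}

In this section $X$ is a toric manifold over an $n$-polytope $A$, with $n\geq2$,
and $G=U(r)$. We write $\Vect(X;\alpha)$ for the set of isomorphism classes of
$\bbt$-equivariant complex vector bundles of type $\alpha$. Since invariant
metrics exist and are unique up to isomorphism, these are the equivariant
principal $U(r)$-bundles of type $\alpha$.

\subsection{The weight complex}
Let $\calf$ be the poset of non-empty faces of $A$, including $A$ itself. Let
$W_F$ be the set of weights of $\alpha_F$, and let $m_F(\chi)\geq1$ be the
multiplicity of $\chi\in W_F$. Restriction of characters gives a surjection
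$W_F\to W_{F'}$ for $F\subset F'$, and $W_A$ is a point. The \emph{weight
complex} is
$$
L_\alpha=\hocolim_{F\in\calf\setminus\{A\}}W_F .
$$
Explicitly, it is the order complex of the poset of pairs $(F,\chi)$, with
$F\neq A$ and $\chi\in W_F$. Multiplicities add under restriction, so they form
an element $m=(m_F)$ of $\lim_\calf\bbz[W_F]$. Also $Z_F=\prod_\chi U(m_F(\chi))$,
so $\calp_\alpha$ is the system $F\mapsto\bbz[W_F]$.

For a functor $Y$ from $\calf$ to spectra, let $\tcof Y$ be the cofibre of
$\hocolim_{\calf\setminus\{A\}}Y\to\hocolim_\calf Y$. The following duality is
due to H\"uttemann \cite{Hu}. We include a short proof.

\begin{Lemma}\label{duality}
There is a natural equivalence $\Sigma^n\holim_\calf Y\simeq\tcof Y$.
\end{Lemma}

\begin{proof}
The total cofibre of the constant functor with value $h$ is
$(A/\partial A)\wedge h\simeq\Sigma^nh$. So the map from the constant functor
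$\holim Y$ to $Y$ induces a natural map $\Sigma^n\holim Y\to\tcof Y$. Both sides
preserve cofibre sequences. Let $h_F$ be the functor equal to $h$ on the faces of
$F$ and to zero elsewhere. By descending induction on the faces, every $Y$ is
built from functors of this form by finitely many cofibre sequences. So we may
take $Y=h_F$, for which $\holim Y\simeq h$.

If $F=A$, then $Y$ is constant and we are done. Otherwise, the fibre of the map
from the constant functor $h$ to $h_F$ equals $h$ on
$U=\{F'\mid F'\not\subset F\}$ and zero elsewhere. Its total cofibre is
$h\wedge(|U|/|U\setminus\{A\}|)$. This vanishes, because $|U|$ is a cone and
$|U\setminus\{A\}|\simeq\partial A\setminus F$ is acyclic by Alexander duality.
\end{proof}

For $Y_F=h\wedge(W_F)_+$, the total cofibre is the cofibre of
$h\wedge(L_\alpha)_+\to h$. We get isomorphisms, natural in the spectrum $h$,
\begin{equation}\label{dual}
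\pi_i\holim_\calf\,h\wedge(W_F)_+\;\cong\;\widetilde h_{n-1+i}(L_\alpha).
\end{equation}
For $h=H\bbz$ they read
$H^j(A;\calp_\alpha)\cong\widetilde H_{n-1-j}(L_\alpha;\bbz)$. We define
$[L_\alpha]\in\widetilde H_{n-1}(L_\alpha;\bbz)$ to be the class corresponding to
$m\in H^0(A;\calp_\alpha)$.

\begin{Example}
Let $n=3$, and suppose that $L_\alpha$ has $c$ components. By
Corollary~\ref{lowtoric}, $\Vect(X;\alpha)$ is a torsor under
$\widetilde H_0(L_\alpha;\bbz)\cong\bbz^{c-1}$. Thus a bundle is determined by
its isotropy representations exactly when its weight complex is connected.
\end{Example}

\subsection{The stable classification}
We use Segal's model for $ku$ \cite{Se1,Se2}. For a finite set $W$, let
$\calv(W)$ be the space of families $(V_\chi)_{\chi\in W}$ of mutually orthogonal
finite-dimensional subspaces of $\bbc^\infty$. Direct sum makes $\calv$ a functor
of $W$. Segal's construction gives spectra $k(W)$, naturally equivalent to
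$ku\wedge W_+$, and a natural map
$$
\calv(W)\longrightarrow\Omega^\infty k(W).
$$
Up to weak equivalence, this map is the product over $W$ of copies of the
standard map $\coprod_{d\geq0}BU(d)\to\bbz\times BU$.

Let $D_F\subset\calv(W_F)$ and $D'_F\subset\Omega^\infty k(W_F)$ be the
components indexed by $m_F$. They form functors on $\calf$, with a natural map
$D\to D'$. A \emph{section} of such a functor $D$, over a subcomplex $B$ of $A$,
is a compatible family of maps $F\to D_F$, one for each face $F\subset B$. The
order complex of the poset of faces of $F$ is the barycentric subdivision of $F$.
So the space of sections over $B$ is the homotopy limit of $D$ over the faces in
$B$.

\begin{Lemma}\label{sections}
\begin{enumerate}
\item A section of $D$ over $B$ determines an $\cali$-bundle of type $\alpha$
over $B$. This gives a bijection $\pi_0\holim_\calf D\cong\Vect(X;\alpha)$.
\item The set $\pi_0\holim_\calf D'$ is the set of lifts of $[L_\alpha]$ to
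$\widetilde{ku}_{n-1}(L_\alpha)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A section of $D$ over $B$ is the same as a subbundle of $B\times\bbc^\infty$ with
a unitary $\cali$-action of type $\alpha$: the map $F\to D_F$ records the weight
spaces of $\bbt_F$. Every Hermitian bundle over $A$ embeds isometrically in
$A\times\bbc^\infty$, and any two such embeddings are homotopic through isometric
embeddings. So every $\cali$-bundle of type $\alpha$ comes from a section, which
is unique up to homotopy. Conversely, a homotopy of sections gives an
$(\cali\times[0,1])$-bundle over $A\times[0,1]$. By Theorem~A, this comes from a
$\bbt$-vector bundle over the compact space $X\times[0,1]$, whose two ends are
isomorphic. This proves (i).

The set in (ii) is the preimage of $m$ under
$\pi_0\holim k(W_F)\to\lim\bbz[W_F]$. This map is induced by $ku\to H\bbz$, so
(ii) follows from the naturality of \eqref{dual}.
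\end{proof}

The map $D\to D'$ therefore defines a map
$$
\kappa\colon\Vect(X;\alpha)\longrightarrow
\{\xi\in\widetilde{ku}_{n-1}(L_\alpha)\mid\xi\mapsto[L_\alpha]\}.
$$
Let $\mu_F$ be the least multiplicity of a weight of $\alpha_F$. The next result
contains part (i) of Theorem~C.

\begin{Proposition}\label{stable}
If $\dim F\leq2\mu_F+1$ for all faces $F$ in a subcomplex $B$, then every section
of $D'$ over $B$ lifts to $D$ up to homotopy. If $\dim F\leq2\mu_F$ for all faces
of $A$, then $\kappa$ is bijective.
\end{Proposition}

\begin{proof}
Replace the maps $D_F\to D'_F$ functorially by fibrations. This does not change
the weak homotopy types of the spaces of sections. The fibre at $F$ is weakly
equivalent to $\prod_\chi U/U(m_F(\chi))$, which is $2\mu_F$-connected. Lift a
section by induction on the dimension of the faces. The lifts over the proper
faces of $F$ give a lift $\partial F\to D_F$, which extends over $F$ when
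$\dim F\leq2\mu_F+1$. A homotopy is lifted in the same way, relative to its ends,
using the cells $F\times[0,1]$. This is possible when $\dim F\leq2\mu_F$.
\end{proof}

We obtain a toric analogue of a result of L\"uck and Oliver \cite{LO} for
discrete groups.

\begin{Corollary}
Every type $\alpha$ has a multiple $N\alpha=\alpha\oplus\dots\oplus\alpha$,
$N\geq1$, which is realized.
\end{Corollary}

\begin{proof}
We have $L_{N\alpha}=L_\alpha$ and $[L_{N\alpha}]=N[L_\alpha]$. The map
$\widetilde{ku}_{n-1}(L_\alpha)\to\widetilde H_{n-1}(L_\alpha;\bbz)$ is
rationally onto, so its cokernel is finite. Take $N\geq n/2$ divisible by the
order of the cokernel.
\end{proof}

\subsection{Case where $n\leq5$}

\begin{proof}[Proof of Theorem C\,\textup{(ii)}]
An integral homology class of degree at most $4$ is the image of the fundamental
class of a closed oriented smooth manifold \cite{Th}. Oriented manifolds of
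dimension at most $4$ admit $\mathrm{spin}^c$ structures \cite{HiHo}, and are
therefore $ku$-orientable \cite{ABS}. So $[L_\alpha]$ lifts to
$ku_{n-1}(L_\alpha)$, and hence to $\widetilde{ku}_{n-1}(L_\alpha)$. By
Lemma~\ref{sections}, $D'$ has a section over $A$. Since $\mu_F\geq1$,
Proposition~\ref{stable} gives a section of $D$ over $A^{(3)}$, and so an
$\cali$-bundle of type $\alpha$ over $A^{(3)}$. As $\pi_2(Z_F)=0$,
Lemma~\ref{cells} extends it to a bundle $P$ over $A^{(4)}$. By Theorem~A, this
settles the case $n\leq4$.

Let $n=5$. The only remaining obstruction is $o_A(P)\in\pi_3(U(r))$, and this
group is zero if $r=1$. Suppose that some facet $F$ has a weight of multiplicity
at least $2$. Then $\pi_3(Z_F)\to\pi_3(U(r))$ is onto. By Lemma~\ref{cells}(iii),
we can remove the obstruction by changing $P$ over $F$.

Otherwise, all weights over the facets have multiplicity one, and hence so do the
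weights over all proper faces. The surjections $W_F\to W_{F'}$ between proper
faces are then bijections. So $L_\alpha\to\partial A\approx S^4$ is a covering,
which must be trivial. Its sheets express $\alpha$ as a direct sum of $r$ types
of rank one. Each of these is realized, and hence so is $\alpha$.
\end{proof}

\subsection{Case where $n\geq6$}
The next construction adapts Alexander's proof \cite{Al} that closed oriented
manifolds are branched covers of spheres.

\begin{Proposition}\label{universal}
Let $M$ be a closed connected oriented smooth manifold of dimension $n-1\geq1$.
There is a type $\alpha$ on $\bbc P^n$ such that $L_\alpha$ is homeomorphic to
$M$ and $[L_\alpha]=\pm[M]$.
\end{Proposition}

\begin{proof}
Take the barycentric subdivision of a triangulation of $M$, and give the
barycentre of each $i$-simplex the colour $i\in\{0,\dots,n-1\}$. Call a top
simplex \emph{positive} if the order of its colours agrees with the orientation
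of $M$, and \emph{negative} otherwise. Two top simplices with a common
codimension one face have opposite signs. Subdivide each negative simplex as the
cone on its boundary, and give the new vertex the colour $n$. Let $K$ be the
resulting triangulation. The vertices of a simplex $\sigma$ of $K$ have distinct
colours; write $c(\sigma)$ for the set of these colours.

The two top simplices of $K$ containing a given $(n-2)$-simplex $\tau$ have
different sets of colours. Indeed, if $n\notin c(\tau)$, then exactly one of them
has a vertex of colour $n$. If $n\in c(\tau)$, then they lie in the same negative
simplex and omit different vertices of it. There are only two $n$-element subsets
of $\{0,\dots,n\}$ containing $c(\tau)$. Hence:
\begin{itemize}
\item[$(**)$] For each $n$-element set $J\supset c(\tau)$, exactly one top
simplex $\sigma\supset\tau$ has $c(\sigma)=J$.
\end{itemize}

For $\bbc P^n$, the polytope $A$ is a simplex. Its proper faces $F_J$ are indexed
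by the non-empty proper subsets $J\subset\{0,\dots,n\}$, where $F_J$ is given by
the vanishing of the coordinates in $J$. The stabilizer of $F_J$ is $(S^1)^J$.
Choose distinct integers $k_u$, one for each vertex $u$ of $K$. To a simplex
$\sigma$ with $c(\sigma)=J$, assign the character
$$
\chi_\sigma(z)=\prod_{u\in\sigma}z_{c(u)}^{\,k_u}
$$
of $(S^1)^J$. Distinct simplices with colours $J$ give distinct characters. For
$\emptyset\neq J'\subset J$, the restriction of $\chi_\sigma$ to $(S^1)^{J'}$ is
the character of the face of $\sigma$ with colours $J'$.

The vertices of $A$ are the $F_J$ with $|J|=n$. For these, put
$\alpha_J=\bigoplus_{c(\sigma)=J}\chi_\sigma$. By $(**)$, the representations at
the two ends of an edge $F_{J'}$ both restrict to
$\bigoplus_{c(\tau)=J'}\chi_\tau$. Any two vertices of a face of $A$ are joined
by an edge in that face. So the $\alpha_J$ define a type $\alpha$ by restriction.

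Every simplex of $K$ lies in a top simplex. The weights over any proper face
$F_J$ are therefore exactly the $\chi_\sigma$ with $c(\sigma)=J$. Thus the poset
of pairs $(F,\chi)$ is opposite to the poset of simplices of $K$, and $L_\alpha$
is the barycentric subdivision of $K$. Finally, the multiplicities at the
vertices of $A$ equal $1$. So $m$ is a non-zero indivisible element of
$\lim\bbz[W_F]\cong H_{n-1}(M;\bbz)\cong\bbz$, that is, a generator.
\end{proof}

\begin{proof}[Proof of Theorem C\,\textup{(iii)}]
The Wu manifold $SU(3)/SO(3)$ is closed, simply connected, of dimension $5$, and
has $w_3\neq0$. Let $M=SU(3)/SO(3)\times(S^1)^{n-6}$, and let $\alpha$ be the
type given by Proposition~\ref{universal}. Suppose that a bundle $E$ has type
$\alpha$. Then $\pm\kappa(E)$ is a lift of $[M]$ to $ku_{n-1}(M)$.

Let $\nu$ be the stable normal bundle of $M$. By Atiyah duality \cite{At}, the
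integral Thom class of $\nu$ then lifts to $ku$-cohomology. The first
$k$-invariant of $ku$ reduces modulo $2$ to $Sq^3$ \cite{Ad}. So the mod $2$ Thom
class $U$ satisfies $w_3(\nu)U=Sq^3U=0$. But $M$ is orientable, so
$w_3(\nu)=w_3(M)\neq0$. This is a contradiction.
\end{proof}

\begin{Remark}
On a smooth complete toric variety, every compatible family of virtual
representations at the fixed points comes from a virtual equivariant bundle
\cite[\S6]{VV}. The types just constructed therefore come from classes in
$K_\bbt(\bbc P^n)$. These classes restrict to genuine representations at all the
fixed points, but they are not classes of equivariant vector bundles.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ad}
J.~F. Adams, \emph{On Chern characters and the structure of the unitary group},
Proc. Cambridge Philos. Soc. \textbf{57} (1961), 189--199.

\bibitem{Al}
J.~W. Alexander, \emph{Note on Riemann spaces}, Bull. Amer. Math. Soc.
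\textbf{26} (1920), 370--372.

\bibitem{At}
M.~F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11}
(1961), 291--310.

\bibitem{ABS}
M.~F. Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford modules}, Topology
\textbf{3} (1964), suppl.~1, 3--38.

\bibitem{Br}
G.~E. Bredon, \emph{Equivariant cohomology theories}, Lecture Notes in
Mathematics, vol.~34, Springer-Verlag, 1967.

\bibitem{CG}
Y.~Cui and A.~Gholampour, \emph{Equivariant vector bundles over topological
toric manifolds}, arXiv:2504.12467.

\bibitem{DJ}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and
torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{DL}
D.~Degrijse and I.~J. Leary, \emph{Equivariant vector bundles over classifying
spaces for proper actions}, arXiv:1504.07358.

\bibitem{En}
R.~Engelking, \emph{General topology}, second ed., Heldermann, Berlin, 1989.

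\bibitem{GKR}
K.~Grove, H.~Karcher, and E.~A. Ruh, \emph{Jacobi fields and Finsler metrics on
compact Lie groups with an application to differentiable pinching problems},
Math. Ann. \textbf{211} (1974), 7--21.

\bibitem{HH}
I.~Hambleton and J.-C. Hausmann, \emph{Equivariant bundles and isotropy
representations}, Groups Geom. Dyn. \textbf{4} (2010), 127--162;
arXiv:0704.2763.

\bibitem{HiHo}
F.~Hirzebruch and H.~Hopf, \emph{Felder von Fl\"achenelementen in
4-dimensionalen Mannigfaltigkeiten}, Math. Ann. \textbf{136} (1958), 156--172.

\bibitem{HK}
K.~H. Hofmann and L.~Kramer, \emph{Transitive actions of locally compact groups
on locally contractible spaces}, J. Reine Angew. Math. \textbf{702} (2015),
227--243.

\bibitem{Hu}
T.~H\"uttemann, \emph{Total cofibres of diagrams of spectra}, New York J. Math.
\textbf{11} (2005), 333--343.

\bibitem{Kl}
A.~A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv.
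\textbf{35} (1990), 337--375.

\bibitem{La}
R.~K. Lashof, \emph{Equivariant bundles}, Illinois J. Math. \textbf{26} (1982),
257--271.

\bibitem{LMS}
R.~K. Lashof, J.~P. May, and G.~B. Segal, \emph{Equivariant bundles with abelian
structural group}, Contemp. Math. \textbf{19} (1983), 167--176.

\bibitem{LO}
W.~L\"uck and B.~Oliver, \emph{The completion theorem in $K$-theory for proper
actions of a discrete group}, Topology \textbf{40} (2001), 585--616.

\bibitem{LU}
W.~L\"uck and B.~Uribe, \emph{Equivariant principal bundles and their
classifying spaces}, Algebr. Geom. Topol. \textbf{14} (2014), 1925--1995.

\bibitem{Mi}
E.~Michael, \emph{Continuous selections. I}, Ann. of Math. (2) \textbf{63}
(1956), 361--382.

\bibitem{OS}
Y.-G. Oh and Y.-H. Suen, \emph{Lagrangian multi-sections and their toric
equivariant mirror}, arXiv:2211.12191.

\bibitem{Pal}
R.~S. Palais, \emph{On the existence of slices for actions of non-compact Lie
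groups}, Ann. of Math. (2) \textbf{73} (1961), 295--323.

\bibitem{Pay}
S.~Payne, \emph{Toric vector bundles, branched covers of fans, and the
resolution property}, J. Algebraic Geom. \textbf{18} (2009), 1--36.

\bibitem{Re}
C.~Rezk, \emph{Classifying spaces for 1-truncated compact Lie groups}, Algebr.
Geom. Topol. \textbf{18} (2018), 525--546.

\bibitem{Sch}
P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with
D.~Clausen), lecture notes, Bonn, 2019.

\bibitem{Se1}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13}
(1974), 293--312.

\bibitem{Se2}
G.~Segal, \emph{$K$-homology theory and algebraic $K$-theory}, $K$-theory and
operator algebras, Lecture Notes in Mathematics, vol.~575, Springer-Verlag,
1977, pp.~113--127.

\bibitem{Th}
R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

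\bibitem{VV}
G.~Vezzosi and A.~Vistoli, \emph{Higher algebraic $K$-theory for actions of
diagonalizable groups}, Invent. Math. \textbf{153} (2003), 1--44.

\end{thebibliography}
\end{document}
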